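\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfg}{\mathbf{G}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mce}{\mathcal{E}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[Semiduality from rays in trees]{Semiduality from rays in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an arithmetic group over a global function field of characteristic $p$ whose building is a product of trees, and suppose that the torsion of $\Gamma$ is $p$-primary. Studenmund--Wortman proved that $\Gamma$ is a $\Z[1/p]$-semiduality group. We give a short proof that uses only reduction theory and one explicit chain homotopy. We also correct their description of the dualizing module.
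\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic groups}
Let $\bfg$ be a connected, noncommutative, absolutely almost simple group over a global field $K$. Fix a finite nonempty set $S$ of places of $K$ that contains all archimedean places, and write $\mco_S$ for the $S$-integers and $K_v$ for the completion of $K$ at $v$.

When $K$ is a number field, Borel--Serre \cite{BS1,BS2} proved that the torsion-free subgroups of finite index in $\bfg(\mco_S)$ are duality groups. This paper concerns the substitute for their theorem in positive characteristic that was found by Studenmund--Wortman \cite{SW}.

\subsection{Function field case}
From now on $K$ is a function field of characteristic $p$ and, as in \cite{SW}, the group $\bfg$ is $K$-isotropic. We put $R=\Z[1/p]$, and we fix a subgroup $\Gamma$ of finite index in $\bfg(\mco_S)$ in which every element of finite order has $p$-power order. Let $X$ be the product of the Bruhat--Tits buildings of the groups $\bfg(K_v)$ for $v\in S$. Its dimension is $d=\sum_{v\in S}\rank_{K_v}\bfg$.

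The group $\Gamma$ is not of type $F_d$, by Bux--Wortman \cite{BW1}. It is of type $F_{d-1}$, by Stuhler \cite{St} for $\mathbf{SL}_2$, Bux--Wortman \cite{BW2} in $K$-rank one, and Bux--K\"ohl--Witzel \cite{BKW} in general. Accordingly, Studenmund--Wortman weaken the finiteness condition in the definition of a duality group. They call $\Gamma$ an \emph{$R$-semiduality group of dimension $d$} when
\begin{quote}
$(i)$ $\cd_R\Gamma\le d$;

\noindent $(ii)$ $\Gamma$ has type $FP_{d-1}$ over $R$;

\noindent $(iii)$ $H^k(\Gamma;R\Gamma)$ vanishes for $k\ne d$; and

\noindent $(iv)$ the \emph{dualizing module} $D=H^d(\Gamma;R\Gamma)$ is flat over $R$.
\end{quote}
They conjecture that these conditions always hold and that $\bfg(K)$ acts on $D$, and they prove this when $X$ is a product of trees.

\subsection{Main result}
We give a simpler proof of their theorem \cite[Theorem 3]{SW}. Let $\mcp$ be the set of proper $K$-parabolic subgroups of $\bfg$. Under the hypothesis below $\bfg$ has $K$-rank one, so $\bfg(K)$ acts transitively on $\mcp$, and $\mcp=(\bfg/\mathbf P)(K)$ for any $\mathbf P\in\mcp$. This set is countably infinite.

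\begin{theorem}\label{t:main}
Suppose that $\rank_{K_v}\bfg=1$ for every $v\in S$. Then $\Gamma$ is an $R$-semiduality group of dimension $d=|S|$, and the action of $\Gamma$ on $D$ extends to $\bfg(K)$. There is an exact sequence of $R\bfg(K)$-modules
\begin{equation}\label{e:main}
0\longrightarrow H^d_c(X;R)\longrightarrow D\longrightarrow M\longrightarrow 0
\end{equation}
in which $M$ contains a direct sum $\bigoplus_{z\in\mcp}M_z$ of uncountable, pairwise isomorphic $R$-modules, with $gM_z=M_{gz}$ for all $g\in\bfg(K)$ and $z\in\mcp$.
\end{theorem}

The proof determines the $R$-modules $M$ and $M_z$ completely; see \eqref{e:M} and \eqref{e:Mz}.

Theorem~\ref{t:main} differs from the statement in \cite{SW} in one respect. There it is asserted that $M$ \emph{equals} $\bigoplus_zM_z$. We do not prove this, because it is false. The argument in \cite{SW} identifies $M$ with a module of the form $\varprojlim^1\bigoplus_z$, and its last step, in Section 7.1, moves $\varprojlim^1$ past the infinite direct sum. Since $H^d_c(X;R)$ is countable, the following shows that no other choice of modules or maps repairs the assertion.

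\begin{proposition}\label{p:notsum}
Under the hypothesis of Theorem~\ref{t:main}, there is no exact sequence of abelian groups
$0\to A\to D\to\bigoplus_{z\in\mcp}N_z\to0$
with $A$ countable and the $N_z$ pairwise isomorphic.
\end{proposition}

The sequence stated in \cite{SW} does become exact if $D$ is replaced by the preimage of $\bigoplus_zM_z$ in $D$. The error does not affect the semiduality of $\Gamma$.

\subsection{Outline of proof}
The proof in \cite{SW}, the only one we know of, exhausts $X$ by complements of horoballs. It computes the compactly supported cohomology of these complements by an induction on $d$ and a spectral sequence. It then obtains flatness from an analysis of $\varprojlim$ and $\varprojlim^1$ for a tower of horospheres, and it quotes type $FP_{d-1}$ from the literature. We need none of these steps.

In Section~\ref{s:cochains} we recall that $H^*(\Gamma;R\Gamma)$ is computed by a complex $C^*_{cc}$ of cochains on $X$ that contains the complex $C^*_c$ of finitely supported cochains. In Section~\ref{s:red} we state the reduction theory that we use. It implies that $C^*_{cc}/C^*_c$ lives on a disjoint union of horoballs, and these can be treated one at a time. In Section~\ref{s:rays} we sum cochains along rays that descend out of a horoball. This gives a homotopy from the identity to a projection onto the span of certain $d$-cubes. In Section~\ref{s:proof} the homotopy yields the vanishing, the flatness and the sequence \eqref{e:main}, and its transpose yields type $FP_{d-1}$. Section~\ref{s:notsum} proves Proposition~\ref{p:notsum} and is not needed for Theorem~\ref{t:main}.

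\subsection{Attributions}
The complex $C^*_{cc}$, its relation to $H^*(\Gamma;R\Gamma)$ and the action of $\bfg(K)$ on it come from \cite[Section 3]{SW}. Dividing by $C^*_c$ imitates the usual definition of the cohomology of ends \cite{Ge}. The pairing of vertices with edges in Lemma~\ref{l:tree} is a discrete Morse matching in the sense of Forman \cite{Fo}, and the formula for a homotopy on a tensor product is standard. The transpose of our projection produces products of lines, which are related to the alternating sums of cubes in \cite[Section 6]{SW}. The computation of $H^*_c(X;R)$, which we recover, is due to Borel--Serre \cite{BS2}. Deducing finiteness properties from the connectivity of a horoball complement is the method of \cite{St,BW2}. Section~\ref{s:notsum} adapts a diagonal argument of Chase \cite{Ch}.

\section{From group cohomology to cochains}\label{s:cochains}

We assume the hypothesis of Theorem~\ref{t:main} for the rest of the paper. Thus $X=T_1\times\dots\times T_d$ is a cube complex, where each $T_i$ is a locally finite tree with edges of length $1$ and all valences at least $3$. The group $\bfg(K)$ acts on each $T_i$ by automorphisms, and $\Gamma$ acts on $X$ with finite cube stabilizers.

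All chains and cochains are cellular, with coefficients in $R$. We identify an oriented cube with its indicator cochain, so the cubes form a basis of the complex $C^*_c(X)$ of finitely supported cochains. Let $C^*_{cc}(X)$ consist of the cochains whose support meets each $\Gamma$-orbit of cubes in a finite set.

\begin{lemma}\label{l:cc}
The chain complex $C_*(X)$ is a projective resolution of $R$ over $R\Gamma$, so $\cd_R\Gamma\le d$. The complex $C^*_{cc}(X)$ computes $H^*(\Gamma;R\Gamma)$, and it is preserved by $\bfg(K)$.
\end{lemma}

\begin{proof}
The space $X$ is contractible, and $C_k(X)$ is a direct sum of modules induced from cube stabilizers. These stabilizers are finite $p$-groups and $p$ is a unit in $R$, so $C_k(X)$ is projective.

Taking the coefficient of $1\in\Gamma$ gives an isomorphism of complexes
\[
\Hom_{R\Gamma}(C_*(X),R\Gamma)\longrightarrow C^*_{cc}(X)
\]
as in \cite[VIII.7.4]{Br}. Its inverse sends $\phi$ to the map $\sigma\mapsto\sum_\gamma\phi(\gamma^{-1}\sigma)\gamma$, where the sum is finite because stabilizers are finite. Right multiplication by $\gamma^{-1}$ on $R\Gamma$ corresponds to the usual action $\phi\mapsto\phi\circ\gamma^{-1}$ on cochains.

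Any $g\in\bfg(K)$ commensurates $\Gamma$, so it carries each $\Gamma$-orbit into a finite union of $\Gamma$-orbits. Hence $\bfg(K)$ preserves $C^*_{cc}(X)$.
\end{proof}

\section{Input from reduction theory}\label{s:red}

Each $z\in\mcp$ determines an end of each tree $T_i$. Let $b_{z,i}$ be a Busemann function for this end. Our convention is that it increases by $1$ along an edge that leads toward the end. We use the reduction theory of Behr \cite{Be} and Harder \cite{Ha} in the geometric form given by Bux--Wortman \cite[Section 3, especially Theorem 3.7]{BW2}.

\begin{theorem}\label{t:red}
There are positive numbers $\lambda_1,\dots,\lambda_d$ and real numbers $c_z$, for $z\in\mcp$, such that the functions
\[
\beta_z(x_1,\dots,x_d)=c_z+\sum_{i=1}^d\lambda_i\,b_{z,i}(x_i)
\]
have the following properties.
\begin{quote}
$(i)$ $\beta_{\gamma z}(\gamma x)=\beta_z(x)$ for all $\gamma\in\Gamma$.

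\noindent $(ii)$ The horoballs $\{\beta_z\ge0\}$ are pairwise disjoint.

\noindent $(iii)$ For each $r\geq 0$, the group $\Gamma$ acts cocompactly on the set of points at which every $\beta_z$ is at most $r$.
\end{quote}
\end{theorem}

The weights $\lambda_i$ do not depend on $z$ because the horoballs in \cite{BW2} are $\bfg(K)$-translates of horoballs with a common center. Part $(iii)$ appears there for $r=0$. This suffices, since the set for $r$ lies within distance $r/\lambda_1$ of the set for $0$.

After subtracting $\sum_i\lambda_i$ from every $c_z$, we may assume that no cube meets two of the horoballs. For a function $\beta$ and a cube $\sigma$, we write $\beta(\sigma)$ for the maximum of $\beta$ on $\sigma$. The sets of cubes
\[
\mcb_z=\{\,\sigma\mid\beta_z(\sigma)>0\,\}
\]
are then pairwise disjoint, and the cubes in none of them form a $\Gamma$-invariant subcomplex $W$. Define the \emph{height} of $\sigma$ to be $\beta_z(\sigma)$ if $\sigma\in\mcb_z$, and to be $0$ if $\sigma\subseteq W$.

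Height is $\Gamma$-invariant by $(i)$, and the cubes of height at most $r$ fall into finitely many orbits by $(iii)$. This proves

\begin{lemma}\label{l:height}
The complex $W$ has finitely many $\Gamma$-orbits of cubes. A cochain lies in $C^*_{cc}(X)$ if and only if, for every $r$, its support contains only finitely many cubes of height at most $r$.
\end{lemma}

\section{Summation along rays}\label{s:rays}

No group appears in this section.

\subsection{One tree}
Let $T$ be one of the trees $T_i$, let $b$ be a Busemann function for an end $\xi$ of $T$, and orient all edges away from a base vertex $o$. Since valences are at least $3$, we can choose at each vertex $y$ an edge $e_y$ that leads neither toward $o$ nor toward $\xi$. Following the chosen edges from $y$ traces a ray $\rho_y$, along which the distance from $o$ increases and $b$ decreases.

Call an edge \emph{critical} if it is not chosen. Each vertex $y$ is the initial vertex of at least two edges, and among these only $e_y$ is chosen. So $b$ is unbounded above on the critical edges.

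For $\phi\in C^1_c(T)$, let $\phi(\rho_y)$ be the sum of $\phi$ over the edges of $\rho_y$, and define
\[
(t\phi)(y)=-\phi(\rho_y).
\]
An edge $e$ lies on $\rho_y$ only if $y$ is between $o$ and $e$, so $t\phi\in C^0_c(T)$. Put $t=0$ on $C^0_c(T)$. For a vertex or edge $\tau$, let $\tau^\downarrow$ be the union of $\tau$ and the rays $\rho_y$ issuing from its vertices.

\begin{lemma}\label{l:tree}
The map $\pi=1-\delta t-t\delta$ is a projection of $C^*_c(T)$ onto the span of the critical edges. The values of $t\phi$ and $\pi\phi$ on a cell $\tau$ depend only on the restriction of $\phi$ to $\tau^\downarrow$.
\end{lemma}

\begin{proof}
If $f\in C^0_c(T)$, then the sum defining $t\delta f$ telescopes to $f$, so $\pi f=0$. If $\phi\in C^1_c(T)$ and $e$ is an edge from $y$ to $y'$, then
\[
(\pi\phi)(e)=\phi(e)+\phi(\rho_{y'})-\phi(\rho_y).
\]
This vanishes when $e=e_y$, so $\pi\phi$ is supported on critical edges. If $\phi$ is itself supported on critical edges, then every $\phi(\rho_y)$ is zero and $\pi\phi=\phi$. The last claim can be read from the formulas.
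\end{proof}

\subsection{Products of trees}
Let $b_i$ be a Busemann function on $T_i$, and let $\beta=c+\sum_i\lambda_ib_i$ with all $\lambda_i>0$. Carry out the construction above in each factor, and let $\mce$ be the set of $d$-cubes that are products of critical edges. Note that $\beta$ is unbounded above on $\mce$.

\begin{proposition}\label{p:homotopy}
There is a linear map $s\colon C^*_c(X)\to C^{*-1}_c(X)$ with the following properties.
\begin{quote}
$(i)$ $\pi=1-\delta s-s\delta$ is a projection onto the span of $\mce$.

\noindent $(ii)$ If a cube $\tau$ occurs in $s\sigma$, then $\beta(\tau)\ge\beta(\sigma)$.

\noindent $(iii)$ Each cube $\tau$ occurs in $s\sigma$ for only finitely many cubes $\sigma$ with $\beta(\sigma)>0$.
\end{quote}
\end{proposition}

\begin{proof}
Let $t_i$ and $\pi_i$ be the maps of Lemma~\ref{l:tree} for $T_i$. On the complex $C^*_c(X)=\bigotimes_iC^*_c(T_i)$ define, with the usual sign rule,
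\[
s=\sum_{i=1}^d\pi_1\otimes\dots\otimes\pi_{i-1}\otimes t_i\otimes1\otimes\dots\otimes1.
\]
The $\pi_i$ are chain maps, so
\begin{align*}
\delta s+s\delta&=\sum_{i=1}^d\pi_1\otimes\dots\otimes\pi_{i-1}\otimes(1-\pi_i)\otimes1\otimes\dots\otimes1\\
&=1-\pi_1\otimes\dots\otimes\pi_d.
\end{align*}
This proves $(i)$. If $\tau=\prod_i\tau_i$ occurs in $s\sigma$, then $\sigma\subseteq\prod_i\tau_i^\downarrow$ by Lemma~\ref{l:tree}. On this product $\beta$ is at most $\beta(\tau)$, which proves $(ii)$. It also tends to $-\infty$ there, because every $\lambda_i$ is positive, and this proves $(iii)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The homotopy on the horoballs}
For each $z\in\mcp$, Proposition~\ref{p:homotopy} applied to $\beta_z$ gives a map $s_z$ and a set of $d$-cubes $\mce_z$. The span of $\mcb_z$ is preserved by $\delta$, and it is preserved by $s_z$ because of $(ii)$. The relative complex $C^*_c(X,W)$ is the direct sum of these spans, so we can define a map $s$ on it by
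\[
s\sigma=s_z\sigma\qquad\text{for }\sigma\in\mcb_z.
\]
Then $s$ does not lower heights, and $\pi=1-\delta s-s\delta$ is a projection of $C^*_c(X,W)$ onto the span of $\bigcup_z(\mce_z\cap\mcb_z)$. In particular, $\delta s+s\delta=1$ in dimensions less than $d$. By $(iii)$, the matrix of $s$ has only finitely many nonzero entries in each row, as well as in each column. The same is true of $\delta$.

\subsection{Finiteness}
It follows that the transpose $s^\top$ acts on the complex $C_*(X,W)$ of finite relative chains, and that $s^\top\partial+\partial s^\top=1$ in dimensions less than $d$. So $H_k(X,W)=0$ for $k<d$. Since $X$ is contractible, the sequence
\[
C_{d-1}(W)\to\dots\to C_0(W)\to R\to0
\]
is exact. The $R\Gamma$-modules $C_k(W)$ are projective, being summands of the $C_k(X)$, and they are finitely generated by Lemma~\ref{l:height}. Thus $\Gamma$ has type $FP_{d-1}$ over $R$.

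\subsection{Vanishing and flatness}
Let $C^*_{cc}(X,W)$ consist of the elements of $C^*_{cc}(X)$ that vanish on $W$. Every element of $C^*_{cc}(X)$ has finite support in $W$, so we may write
\[
Q=C^*_{cc}(X)/C^*_c(X)=C^*_{cc}(X,W)/C^*_c(X,W).
\]
Apply $s$ to infinite sums of cubes term by term. It does not lower heights, so by Lemma~\ref{l:height} it preserves $C^*_{cc}(X,W)$. On this complex $\pi$ is the term-by-term extension of the projection above, so it is a projection onto the cochains supported on $\bigcup_z(\mce_z\cap\mcb_z)$.

Both $s$ and $\pi$ descend to $Q$. There $\pi$ is an idempotent chain map, homotopic to the identity, whose image lies in dimension $d$. Therefore $H^k(Q)=0$ for $k\ne d$, and $\pi$ induces an isomorphism from $M=H^d(Q)$ to $\pi Q$. To make this explicit, for $n\ge1$ let $E_{z,n}$ be the free $R$-module on the cubes in $\mce_z\cap\mcb_z$ with height in $(n-1,n]$. Then
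\begin{equation}\label{e:M}
M\;\cong\;\Bigl(\prod_n\bigoplus_zE_{z,n}\Bigr)\Big/\Bigl(\bigoplus_n\bigoplus_zE_{z,n}\Bigr).
\end{equation}
This module is torsion-free, because a nonzero multiple of a cochain has the same support as the cochain.

In the same way, Proposition~\ref{p:homotopy}$(i)$ for any one $\beta$ shows that $H^k_c(X;R)=0$ for $k\ne d$ and that $H^d_c(X;R)$ is free.

By Lemma~\ref{l:cc},
\[
0\to C^*_c(X)\to C^*_{cc}(X)\to Q\to0
\]
is an exact sequence of complexes of $R\bfg(K)$-modules whose middle term computes $H^*(\Gamma;R\Gamma)$. Its long exact sequence shows that $H^k(\Gamma;R\Gamma)=0$ for $k\ne d$, and what remains of the long exact sequence is \eqref{e:main}. The outer terms of \eqref{e:main} are torsion-free, so $D$ is torsion-free, and hence flat over the principal ideal domain $R$. As $\cd_R\Gamma\le d$ by Lemma~\ref{l:cc}, we have shown that $\Gamma$ is an $R$-semiduality group of dimension $d$.

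\subsection{The modules $M_z$}
Consider the $d$-cochains on whose support $\beta_z$ tends to $+\infty$, meaning that for each real $r$ the support has only finitely many cubes with $\beta_z(\sigma)\le r$. Modulo $C^d_c(X)$, these are exactly the elements of $C^d_{cc}(X)$ supported on $\mcb_z$. Let $M_z$ be their image in $M$.

For $g\in\bfg(K)$, the Busemann functions $b_{gz,i}\circ g$ and $b_{z,i}$ belong to the same end, so $\beta_{gz}\circ g-\beta_z$ is constant. Hence $gM_z=M_{gz}$. Since $\bfg(K)$ is transitive on $\mcp$, the $M_z$ are pairwise isomorphic.

The map $\pi$ preserves the cochains supported on $\mcb_z$, so \eqref{e:M} restricts to an isomorphism
\begin{equation}\label{e:Mz}
M_z\;\cong\;\Bigl(\prod_nE_{z,n}\Bigr)\Big/\Bigl(\bigoplus_nE_{z,n}\Bigr).
\end{equation}
The sum of these submodules of \eqref{e:M} is direct, because the sets $\mcb_z$ are disjoint. Finally, $\beta_z$ is unbounded above on $\mce_z$, so infinitely many of the countable modules $E_{z,n}$ are nonzero, and $M_z$ is uncountable. This completes the proof of Theorem~\ref{t:main}. \qed

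\section{The cokernel is not a direct sum}\label{s:notsum}

One sees from \eqref{e:M} that $M\ne\bigoplus_zM_z$. Indeed, take distinct $z_1,z_2,\dots$ in $\mcp$, and for each $n$ take a cube of height greater than $n$ in $\mce_{z_n}\cap\mcb_{z_n}$. The sum of these cubes represents an element of $M$ that lies in no finite sum of the $M_z$. A similar construction excludes every other direct sum.

\begin{proof}[Proof of Proposition~\ref{p:notsum}]
Suppose there is such a sequence, put $N=\bigoplus_zN_z$, and fix a prime $\ell\ne p$.

By \eqref{e:M} the group $M/\ell M$ is uncountable, and hence so is $D/\ell D$. As $D$ is torsion-free, $\ell^kD/\ell^{k+1}D$ is uncountable for every $k\ge0$. This group maps onto $\ell^kN/\ell^{k+1}N$, and the kernel is countable because $A$ is. Since $\mcp$ is countable and the $N_z$ are isomorphic, $\ell^kN_z/\ell^{k+1}N_z$ is uncountable for all $k$ and $z$.

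Let $f_z$ be the composite surjection $C^d_{cc}(X)\to D\to N_z$. By Lemma~\ref{l:height}, the cochains supported on cubes of height greater than $k$ form a subgroup of countable index in $C^d_{cc}(X)$. So for all $k$ and $z$ this subgroup contains a cochain $\phi$ with $\ell^kf_z(\phi)\notin\ell^{k+1}N_z$.

Each cochain is killed by all but finitely many $f_z$, and $\mcp$ is infinite. We can therefore choose, recursively for $k\geq 0$, distinct $z_k\in\mcp$ and cochains $\phi_k\in C^d_{cc}(X)$ supported at heights greater than $k$, such that
\[
f_{z_k}(\phi_j)=0\ \text{ for }j<k,\qquad \ell^kf_{z_k}(\phi_k)\notin\ell^{k+1}N_{z_k}.
\]
The sum $\phi=\sum_j\ell^j\phi_j$ lies in $C^d_{cc}(X)$, and it differs from $\sum_{j\le k}\ell^j\phi_j$ by an element of $\ell^{k+1}C^d_{cc}(X)$. Thus
\[
f_{z_k}(\phi)\equiv\ell^kf_{z_k}(\phi_k)\not\equiv0\pmod{\ell^{k+1}N_{z_k}}
\]
for every $k$. The image of $\phi$ in the direct sum $N$ then has infinitely many nonzero components, a contradiction.
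\end{proof}

\end{document}
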